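\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\de{{\rm d}}
\def\E{{\mathbb E}}
\def\reals{{\mathbb R}}
\def\complex{{\mathbb C}}
\def\Tr{{\sf Tr}}
\def\SDP{{\sf SDP}}
\def\OPT{{\sf OPT}}
\def\Ent{{\sf Ent}}
\def\CHSH{{\sf CHSH}}
\def\sX{{\sf X}}
\def\sZ{{\sf Z}}
\def\cM{{\mathcal M}}
\DeclareMathOperator*{\avg}{avg}

\title{Semidefinite Programs of Bounded Rank\\
and the Entanglement Cost of XOR Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal quantum bias of a two-player XOR game is the value of a
semidefinite program. We ask how much entanglement is needed, in the worst
case over games, to achieve a fraction $1-\eps$ of this value. Ostrev and
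Vidick placed the answer between $\Omega(\eps^{-1/5})$ and $O(\eps^{-1})$
ebits. We prove that it is $\Theta(\eps^{-1})$.

For Slofstra's game $\CHSH(n)$ we determine the whole trade-off, with its
leading constant: the least entanglement entropy is $k/2+O(k^{3/4})$, where
$k=n/(1+8(n-1)\eps)$. This rests on a sharp noncommutative Welch bound. For any
Hermitian unitaries $A_1,\dots,A_n$ in dimension $D$, the matrices
$(A_iA_j+A_jA_i)/2$ have mean square at least $1/(1+2\log_2D)$ in the normalized
trace.

The upper bounds come from rank reduction by random projection, as in the
higher-rank Grothendieck inequality of Montanari and Sen. The lower bounds show
that general quantum strategies obey the same inverse-rank law, with $1+2\log_2D$
as the rank. They are obtained by integrating the entropy produced by a random
walk on the observables of one player.
\end{abstract}

\section{Introduction and main results}

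\subsection{Background}

An XOR game is specified by a real matrix $M=(M_{st})$ with
$\sum_{s,t}|M_{st}|=1$. A referee draws $(s,t)$ with probability $|M_{st}|$, and
sends $s$ to Alice and $t$ to Bob. Each replies with a sign, and they win if the
product of their signs is the sign of $M_{st}$. A quantum strategy consists of a
unit vector $\psi$ in a tensor product of two finite-dimensional Hilbert spaces,
and Hermitian matrices $A_s$, $B_t$ of norm at most one on the two factors. Its
\emph{bias} is $\sum_{s,t}M_{st}\<\psi,(A_s\otimes B_t)\psi\>$. Its
\emph{entanglement}, measured in ebits, is the von Neumann entropy of either
marginal of $\psi$. Thus $m$ EPR pairs carry $m$ ebits.

These games are tied to semidefinite programming. Define
\begin{align}
\OPT_r(M)\equiv\max\Big\{\sum_{s,t}M_{st}\<u_s,v_t\>:\;u_s,v_t\in\reals^r,\;
|u_s|=|v_t|=1\Big\}\,,\qquad \SDP(M)\equiv\max_r\OPT_r(M)\,.
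\end{align}
Tsirelson \cite{Tsi87} proved that the optimal bias is $\SDP(M)$, and that $m$
EPR pairs suffice to achieve $\OPT_{2m+1}(M)$. For the latter, one takes $2m+1$
anticommuting Hermitian unitaries $\Gamma_a$ on $m$ qubits, and sets
$A_s=\sum_au_{s,a}\Gamma_a$ and $B_t=\sum_av_{t,a}\Gamma_a^{\sf T}$.

We say that a strategy has \emph{loss} $\eps$ if its bias is $(1-\eps)\SDP(M)$.
Let $\Ent(M,\eps)$ be the infimum of the entanglement over strategies with loss at
most $\eps$, and let
\begin{align}
\Ent(\eps)\equiv\sup_M\,\Ent(M,\eps)\,,
\end{align}
with the supremum over games of all sizes. This is the most entanglement that a
Bell inequality of correlation type can certify, when its maximal violation is
observed up to a relative error $\eps$.

The supremum is finite because of a principle that is central to the work of
Montanari and Sen \cite{MS16} on sparse random graphs:

\vspace{0.2cm}
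\emph{Restricting the semidefinite program to rank $r$ costs a relative error
$O(1/r)$, whatever its size.}
\vspace{0.2cm}

\noindent Together with Tsirelson's construction, this gives $\Ent(\eps)=O(1/\eps)$.

The converse is less clear. The error $1/r$ is known to be of the right order for
vectors \cite{BBT11}. However, a strategy on $m$ qubits has a space of observables
of dimension $4^m$, and Tsirelson's construction uses only $2m+1$ of these
dimensions. Other observables, or states that are not maximally entangled, might
be far more economical. The best lower bound we know of is due to Ostrev and
Vidick \cite{OV18}, who showed that
\begin{align}
\Omega(\eps^{-1/5})\le\Ent(\eps)\le\lceil\eps^{-1}\rceil\,.\label{eq:OV}
\end{align}
We close this gap.

\subsection{Main results (I): XOR games}

Throughout, $C$ denotes a universal constant. The theorems of this section and the
next are proved in Appendix \ref{app:Main}.

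\begin{theorem}\label{thm:Main}
For all $\eps\in(0,1]$,
\begin{align}
\frac{1}{16\eps}-\frac{C}{\eps^{3/4}}\le\Ent(\eps)\le
\Big\lceil\frac{1}{2\eps}\Big\rceil\,.
\end{align}
\end{theorem}

The lower bound comes from the games $\CHSH(n)$, $n\ge2$, of Slofstra
\cite{Slo11}. Alice has observables $A_1,\dots,A_n$, and Bob has two observables
$B^+_{ij},B^-_{ij}$ for each pair $i<j$. The bias is
\begin{align}
\avg_{i<j}\;\frac14\,\big\<\psi,\big[(A_i+A_j)\otimes B_{ij}^+
+(A_i-A_j)\otimes B_{ij}^-\big]\psi\big\>\,.
\end{align}
Each term is the bias of an ordinary CHSH game, and so is at most $1/\sqrt2$.
Orthonormal vectors for Alice attain this value in all terms at once, so the
optimal bias is $1/\sqrt 2$. For these games we find the entanglement cost to
leading order, at every noise level.

\begin{theorem}\label{thm:CHSH}
Let $n\ge2$, $\eps\in[0,1]$, and
\begin{align}
k=k_n(\eps)\equiv\frac{n}{1+8(n-1)\eps}\,.\label{eq:Kdef}
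\end{align}
Then
\begin{align}
\frac k2-C\,k^{3/4}\le\Ent\big(\CHSH(n),\eps\big)\le\frac k2+C\,.
\end{align}
The upper bound is achieved with EPR pairs. Further, if a strategy with loss at
most $\eps$ uses a maximally entangled state of Schmidt rank $D$, then
$\log_2D\ge(k-1)/2$.
\end{theorem}

\begin{remark}
Exactly optimal play in $\CHSH(n)$ needs $\lfloor n/2\rfloor$ ebits \cite{Slo11}.
By Theorem \ref{thm:CHSH}, a fraction $1-o(1)$ of them remains necessary if and
only if $\eps=o(1/n)$. The bound of \cite{OV18} certifies $\Omega(n)$ ebits for
$\eps=O(n^{-5})$.
\end{remark}

\begin{remark}
The choice $n=\lceil1/\eps\rceil$ gives $k\ge1/(9\eps)$. Hence the order $1/\eps$
is attained by an explicit game with $O(\eps^{-2})$ questions. We do not determine
the leading constant for the worst game: Theorem \ref{thm:Main} leaves it between
$1/16$ and $1/2$.
\end{remark}

\subsection{Main results (II): Almost anticommuting matrices}

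We call a Hermitian unitary matrix a \emph{reflection}. It is classical that
$\complex^D$ carries at most $1+2\log_2D$ anticommuting reflections \cite{New32}.
The next theorem is a robust form of this fact, with no loss in the constants. It
is the simplest instance of the argument behind Theorem \ref{thm:CHSH}.

\begin{theorem}\label{thm:Welch}
For any reflections $A_1,\dots,A_n$ on $\complex^D$,
\begin{align}
\frac1{n^2}\sum_{i,j=1}^n\frac1D\,\Tr\Big[\Big(\frac{A_iA_j+A_jA_i}{2}\Big)^2\Big]
\ge\frac{1}{1+2\log_2D}\,.\label{eq:Welch}
\end{align}
\end{theorem}

\begin{remark}
Let $D=2^m$ and $A_i=\sum_au_{i,a}\Gamma_a$, for unit vectors
$u_i\in\reals^{2m+1}$. Then Eq.~(\ref{eq:Welch}) becomes Welch's bound
$n^{-2}\sum_{i,j}\<u_i,u_j\>^2\ge1/(2m+1)$ \cite{Wel74}, which is an equality for
tight frames. So, for this functional, arbitrary reflections on $m$ qubits do no
better than a tight frame in dimension $2m+1$.
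\end{remark}

Section \ref{sec:Related} reviews earlier work, Section \ref{sec:Strategy} states
the lemmas on which the proofs rest, and Section \ref{sec:Other} gives further
results. All proofs are in the appendices.

\subsection{Notations}

The space $\cM_D$ of complex $D\times D$ matrices has the scalar product
$\<P,Q\>=\Tr(P^*Q)$ and the norm $\|P\|_2=\<P,P\>^{1/2}$. We write $\|P\|_{op}$ for
the operator norm, $[P,Q]=PQ-QP$, and $L_P$, $R_P$ for left and right
multiplication by $P$ on $\cM_D$. The entropy of a density matrix is
$H(\sigma)=-\Tr(\sigma\log_2\sigma)$. Uniform averages are denoted by $\avg$, and
$x_+=\max(x,0)$.

For $\xi\succeq0$ and Hermitian $P,Q$, set
\begin{align}
(P,Q)_\xi\equiv\Tr(\xi P\xi Q)\,.
\end{align}
This form is real, symmetric and positive semidefinite, and
\begin{align}
(P,P)_\xi=\Tr(\xi^2P^2)-\tfrac12\|[P,\xi]\|_2^2\,.\label{eq:Form}
\end{align}

Let $\psi$ have Schmidt rank $D$, and let $\xi\succ0$ be the $D\times D$ diagonal
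matrix of its Schmidt coefficients $\xi_x$. Then $\|\xi\|_2=1$, and the
entanglement is $H(\xi^2)$. Compress the observables to the supports of the
marginals, and transpose those of Bob. The bias is then
$\sum_{s,t}M_{st}(A_s,B_t)_\xi$. It is affine in each observable, and the extreme
points of the set of Hermitian contractions are reflections. We may therefore
replace all observables by reflections on $\complex^D$, without changing $\xi$ or
decreasing the bias. We call the result a \emph{standard} strategy.

The loss of a standard strategy for $\CHSH(n)$ is $\avg_{i<j}\eps_{ij}$, where
\begin{align}
\eps_{ij}\equiv1-\avg_\pm\,(G^\pm_{ij},B^\pm_{ij})_\xi\,,\qquad
G^\pm_{ij}\equiv\frac{A_i\pm A_j}{\sqrt2}\,.\label{eq:Loss}
\end{align}

\section{Further related literature}\label{sec:Related}

Tsirelson \cite{Tsi87} and Slofstra \cite{Slo11} showed that exactly optimal
strategies can be forced to represent a Clifford algebra. Slofstra also obtained
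dimension bounds that are polynomial in $1/\eps$. Cleve, H{\o}yer, Toner and
Watrous \cite{CHTW04} used random projections to reduce the entanglement of nearly
optimal strategies.

The work closest to ours is \cite{OV18}. It studies the same family of games, and
it too passes from a large bias to approximate anticommutation, and from there to
entropy. Since Eq.~(\ref{eq:OV}) already has an upper bound of order $1/\eps$, the
main new content of Theorem \ref{thm:Main} is the lower bound. The restriction to
XOR games matters: with other games one can certify arbitrarily much entanglement
at constant noise \cite{NV17}.

Grothendieck inequalities with a rank constraint were studied by Bri\"et, Buhrman
and Toner \cite{BBT11}, who proved that the gap can be $1/(2r)+O(r^{-2})$. They
deduced dimension bounds by viewing a strategy in dimension $D$ as a vector
solution of rank $O(D^2)$. This route gives only order $\log(1/\eps)$ qubits.
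Upper bounds on the gap, by Krivine's method, are due to Bri\"et, de Oliveira Filho
and Vallentin \cite{BOV14}.

From Montanari and Sen \cite{MS16}, who do not consider entanglement, we take two
things. One is their higher-rank inequality. The other is the use of a random
projector, rescaled to have unit diagonal, as a feasible point of prescribed rank.
The second gives the trade-off (\ref{eq:Kdef}) for vectors, and our task is to show
that matrices cannot improve on it.

Several tools in that converse are standard. Integrating entropy production along a
semigroup goes back to Stam \cite{Sta59}; see Spohn \cite{Spo78} for the quantum
setting. Our bound on the production rate uses the Cauchy--Schwarz argument of the
quantum Cram\'er--Rao inequality \cite{BC94}. Splitting a state into nearly flat
pieces is an idea of Connes \cite{Con76}, brought to nonlocal games in
\cite{Vid22}. Sharp spectral cutoffs would worsen the power of $\eps$, so we use
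smooth ones, as in the IMS localization formula \cite{CFKS87}. The analysis of two
reflections through their angle operator is a form of Jordan's lemma.

\section{Proof strategy}\label{sec:Strategy}

The upper bounds follow from rank reduction, see Section \ref{sec:Rank}. The lower
bound in Theorem \ref{thm:CHSH} has three steps.
\begin{description}
\item[Step 1: Flatten.] We cut the Schmidt spectrum into smooth windows. This
multiplies the loss by $1+o(1)$, and lets us replace entanglement by the logarithm
of the dimension. See Section \ref{sec:Flatten}.
\item[Step 2: Interpolate.] We apply Alice's observables to the shared state in a
random order. This is a path from a pure state to a mixed one, along which the
entropy can grow by at most $1+2\log_2D$. If the observables nearly anticommute,
then entropy is produced at a definite rate for a long time. See Section
\ref{sec:Interpolate}.
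\item[Step 3: Analyze.] The length of that time is governed by a quantity that
involves only two observables at once. We bound it by the loss, with the sharp
constant. See Section \ref{sec:Pair}.
\end{description}
The observables are never corrected to exactly anticommuting ones. In the
range of $\eps$ that concerns us, the dimension may be too small for that.

\subsection{Rank reduction}\label{sec:Rank}

For a symmetric matrix $N$, let $\OPT^{\rm s}_r(N)$ be the maximum of
$\sum_{i,j}N_{ij}\<u_i,u_j\>$ over unit vectors in $\reals^r$, and let
$\SDP^{\rm s}(N)=\max_r\OPT^{\rm s}_r(N)$. Theorem 4 of \cite{MS16} states that
\begin{align}
\OPT^{\rm s}_r(N)\ge\alpha_r\,\SDP^{\rm s}(N)-(1-\alpha_r)\,\SDP^{\rm s}(-N)\,,
\qquad\alpha_r=\frac{2\,\Gamma((r+1)/2)^2}{r\,\Gamma(r/2)^2}\,.
\end{align}
Take $N=\frac12\big(\begin{smallmatrix}0&M\\M^{\sf T}&0\end{smallmatrix}\big)$.
Negating Bob's vectors shows that
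$\SDP^{\rm s}(-N)=\SDP^{\rm s}(N)=\SDP(M)$. Watson's inequality
$\Gamma(x+1)^2\ge(x+1/4)\,\Gamma(x+1/2)^2$, $x\ge0$ \cite{Wat59}, gives
$\alpha_r\ge1-1/(2r)$. Therefore every XOR game satisfies
\begin{align}
\OPT_r(M)\ge\Big(1-\frac1r\Big)\SDP(M)\,.\label{eq:Gro}
\end{align}

For $\CHSH(n)$ we need the exact first-order term. We get it from a random
circulant projector.

\begin{lemma}\label{lemma:Frame}
There is a universal constant $C_1>0$ such that, for every even $r$ with
$2\le r<n$, the game $\CHSH(n)$ has a strategy with $r/2$ EPR pairs and loss at
most
\begin{align}
\frac{n/r-1}{8(n-1)}+\frac{C_1}{r^2}\,.
\end{align}
\end{lemma}

\subsection{Flattening the state}\label{sec:Flatten}

\begin{lemma}\label{lemma:Flatten}
Consider a standard strategy for $\CHSH(n)$ with loss at most $\eps$.
\begin{enumerate}
\item[$(a)$] We have $\avg_i\|[A_i,\xi]\|_2^2\le4\eps$.
\item[$(b)$] For every $w>0$ there is a random strategy, whose Schmidt rank $D'$ and
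loss $\eps'$ satisfy
\begin{align}
\E\log_2D'\le H(\xi^2)+3w\,,\qquad\E\,\eps'\le\Big(1+\frac{\pi^2}{w^2}\Big)\eps\,.
\end{align}
\end{enumerate}
\end{lemma}

\subsection{Interpolation}\label{sec:Interpolate}

For $|c|<1$, define
\begin{align}
\ell(c)\equiv\log_2\frac{1+c}{1-c}\,,\qquad\varphi(c)\equiv c\,\ell(c)\,.
\end{align}
Since $\int_0^1\ell(c)\,\de c=2$, we have
\begin{align}
\int_0^\infty\varphi(e^{-\theta t})\,\de t=\frac2\theta\qquad\mbox{for all }\theta>0\,.
\label{eq:Integral}
\end{align}

The next lemma says that a random reflection produces entropy whenever suitable test
operators can detect its action.

\begin{lemma}\label{lemma:Production}
Let $U_1,\dots,U_n$ be reflections on a finite-dimensional space, and let the density
matrices $\sigma_t$, $t\ge0$, solve
\begin{align}
\frac{\de\sigma_t}{\de t}=\avg_i\,U_i\sigma_tU_i-\sigma_t\,.\label{eq:Flow}
\end{align}
Fix $t>0$ and $c\in[0,1)$. Assume that some operators $Z_1,\dots,Z_n$ satisfy
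\begin{align}
\Tr\big(\sigma_t(Z_i^*Z_i+Z_iZ_i^*)\big)\le2\;\;\mbox{ for all }i\,,\qquad
\avg_i\,\tfrac12\big|\Tr\big(\sigma_t[Z_i,U_i]\big)\big|\ge c\,.
\end{align}
Then $\frac{\de}{\de t}H(\sigma_t)\ge\varphi(c)$.
\end{lemma}

In our application, the test compares $A_i$ with its counterpart on Bob's side, and
multiplies the result by the parity of the number of steps taken. A step $A_j$ that
anticommutes with $A_i$ flips both factors, so it goes unnoticed. The step $A_i$ flips
only the parity, so it is detected. The signal fades at a rate controlled by the
average of
\begin{align}
\theta_{ij}\equiv1+(A_iA_jA_i,A_j)_\xi\in[0,2]\,.
\end{align}

\begin{lemma}\label{lemma:Dimension}
Let $A_1,\dots,A_n$ be reflections on $\complex^D$, and let $\xi\succ0$,
$\|\xi\|_2=1$. Assume that $n^{-2}\sum_{i,j=1}^n\theta_{ij}\le2/k$ for some $k>0$.
\begin{enumerate}
\item[$(a)$] If $\xi=I/\sqrt D$, then $1+2\log_2D\ge k$.
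\item[$(b)$] If $\avg_i\|[A_i,\xi]\|_2^2\le4\eps$ for some $\eps\in(0,1]$, then
$1+2\log_2D\ge k\,(1-C\eps^{1/4})$.
\end{enumerate}
\end{lemma}

\subsection{An inequality for two observables}\label{sec:Pair}

\begin{lemma}\label{lemma:Pair}
In any standard strategy for $\CHSH(n)$, and for all $i<j$,
\begin{align}
\frac{\theta_{ij}+\theta_{ji}}2\le16\,\eps_{ij}\,.
\end{align}
\end{lemma}

The factor $16$ cannot be improved. For Tsirelson's strategy with a small scalar
product $\<u_i,u_j\>=x$, we have $\theta_{ij}=2x^2$ and $\eps_{ij}=x^2/8+O(x^4)$. The
point of the lemma is that the same factor works for every state.

\section{Other results and generalizations}\label{sec:Other}

\subsection{Mixed states}

The lower bound $(k_n(\eps)/2-Ck_n(\eps)^{3/4})_+$ of Theorem \ref{thm:CHSH} is a
convex, nonincreasing function of $\eps\ge0$, and for $C\ge1$ it vanishes when
$\eps\ge1$. The loss is affine in the state. By Jensen's inequality, the same bound
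holds for the entanglement of formation of any mixed state that achieves loss
$\eps$. In particular, shared randomness does not help.

\subsection{Overlapping qubits}

Following Chao, Reichardt, Sutherland and Vidick \cite{CRSV17}, call a pair of
anticommuting reflections a \emph{qubit}. They showed that $n$ qubits fit in dimension
$n^{O(1/\delta^2)}$, with $\|[P,Q]\|_{op}\le\delta$ whenever $P$ and $Q$ belong to
different qubits. They also showed that the qubits can be separated, so that $D\ge2^n$,
when $\delta$ is a small multiple of $1/n$. Lemma \ref{lemma:Production} covers the
range in between. (See Appendix \ref{app:Qubits} for the proof.)

\begin{theorem}\label{thm:Qubits}
Consider $n\ge2$ qubits in $\complex^D$. Assume that the average of
$D^{-1}\|[P,Q]\|_2^2$, over reflections $P,Q$ from different qubits, is at most
$\delta^2$. Then
\begin{align}
\log_2D\ge\frac{n}{1+(n-1)\delta^2/2}\,.
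\end{align}
\end{theorem}

Thus overlaps $\delta=o(n^{-1/2})$ force $\log_2D\ge(1-o(1))n$. For
$n^{-1/2}\le\delta\le1$, the value of $\log D$ in the construction of \cite{CRSV17} is
optimal within a factor $O(\log n)$.

\subsection{The constant in the rank reduction}

The upper bound in Theorem \ref{thm:Main} cannot be improved to leading order by a
better rank reduction. The following statement doubles the gap found in \cite{BBT11}.
Its proof, in Appendix \ref{app:Rank}, uses the operator that Davie \cite{Dav84} and
Reeds \cite{Ree91} introduced for the classical Grothendieck constant.

\begin{theorem}\label{thm:Rank}
As $r\to\infty$,
\begin{align}
\inf_M\frac{\OPT_r(M)}{\SDP(M)}=1-\frac{1+o(1)}{r}\,.
\end{align}
\end{theorem}

This suggests that $\eps\,\Ent(\eps)\to1/2$ as $\eps\to0$, which we have not proved.

\appendix

\section{Proofs of Theorems \ref{thm:Main}, \ref{thm:CHSH} and \ref{thm:Welch} (main theorems)}
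\label{app:Main}

Here we assume the lemmas of Section \ref{sec:Strategy}. They are proved in Appendices
\ref{app:Frame} to \ref{app:Pair}.

\subsection{Proof of Theorem \ref{thm:Welch}}

Take $\xi=I/\sqrt D$. Since $(A_iA_j+A_jA_i)^2=2I+A_iA_jA_iA_j+A_jA_iA_jA_i$, we have
\begin{align}
\theta_{ij}=1+\frac1D\Tr(A_iA_jA_iA_j)
=\frac2D\,\Tr\Big[\Big(\frac{A_iA_j+A_jA_i}2\Big)^2\Big]\,.
\end{align}
Let $\gamma\ge1/n$ be the left-hand side of Eq.~(\ref{eq:Welch}). The claim is Lemma
\ref{lemma:Dimension}.$(a)$ with $k=1/\gamma$.

\subsection{Proof of Theorem \ref{thm:CHSH}}

\emph{Upper bound.} Let $r$ be the least even integer with $r\ge k+8C_1$. If $r\ge n$,
orthonormal vectors give loss zero with $r/2$ EPR pairs. Otherwise we use Lemma
\ref{lemma:Frame}. By Eq.~(\ref{eq:Kdef}), $\eps=(n/k-1)/(8(n-1))$, whence
\begin{align}
\eps-\frac{n/r-1}{8(n-1)}\ge\frac{r-k}{8kr}\ge\frac{C_1}{r^2}\,.
\end{align}
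In both cases, $r/2\le k/2+4C_1+1$ EPR pairs achieve loss at most $\eps$.

\medskip
\noindent\emph{Lower bound on the Schmidt rank.} Consider a strategy of Schmidt rank $D$
and loss at most $\eps$. We may assume it is standard. By Lemma \ref{lemma:Pair} and
$\theta_{ii}\le2$,
\begin{align}
\frac1{n^2}\sum_{i,j=1}^n\theta_{ij}\le\frac2n+\frac{n-1}n\,16\eps=\frac2{k_n(\eps)}\,.
\end{align}
For maximally entangled states, Lemma \ref{lemma:Dimension}.$(a)$ gives the last claim of
the theorem. For general states we claim that, for a universal constant $C_0\ge1$ and all
$\eps\ge0$,
\begin{align}
1+2\log_2D\ge g\big(k_n(\eps)\big)\,,\qquad g(x)\equiv(x-C_0x^{3/4})_+\,.
\label{eq:RankBound}
\end{align}
Note that $\eps\,k_n(\eps)\le1/4$. For $\eps\in(0,1]$, the claim thus follows from Lemmas
\ref{lemma:Flatten}.$(a)$ and \ref{lemma:Dimension}.$(b)$. It extends to $\eps=0$ by
continuity, and for $\eps>1$ its right-hand side vanishes.

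\medskip
\noindent\emph{Lower bound on the entanglement.} The function $g$ is convex and
nondecreasing, while $k_n$ is convex and decreasing. Hence $g\circ k_n$ is convex and
nonincreasing. Apply Eq.~(\ref{eq:RankBound}) to the random strategy of Lemma
\ref{lemma:Flatten}.$(b)$. Jensen's inequality gives
\begin{align}
1+2H(\xi^2)+6w\ge g(k')\,,\qquad k'\equiv k_n\big((1+\pi^2/w^2)\eps\big)\,.
\end{align}
We have $k(1-\pi^2/w^2)\le k'\le k$. With $w=k^{1/3}$, we obtain
\begin{align}
2H(\xi^2)\ge k-C_0k^{3/4}-(\pi^2+6)k^{1/3}-1\,.
\end{align}
This is the desired bound, because $k\ge1/8$ for $\eps\le1$.

\subsection{Proof of Theorem \ref{thm:Main}}

With $m=\lceil1/(2\eps)\rceil$ EPR pairs, the players achieve $\OPT_{2m+1}(M)$. By
Eq.~(\ref{eq:Gro}), their loss is at most $1/(2m+1)\le\eps$. For the lower bound, let
$n\to\infty$ in Theorem \ref{thm:CHSH}, so that $k_n(\eps)\to1/(8\eps)$.

\section{Proof of Lemma \ref{lemma:Frame} (low-rank strategies)}\label{app:Frame}

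Let $m=r/2$ and $N=\lfloor(n-1)/2\rfloor\ge m$. Draw a uniformly random subset
$T\subseteq\{1,\dots,N\}$ of size $m$, and give Alice the unit vectors
\begin{align}
u_j=\frac1{\sqrt m}\Big(\cos\frac{2\pi aj}n,\;\sin\frac{2\pi aj}n\Big)_{a\in T}\in\reals^r\,,
\qquad x_{ij}\equiv\<u_i,u_j\>=\frac1m\sum_{a\in T}\cos\frac{2\pi a(i-j)}n\,.
\end{align}
Give Bob unit vectors in the directions $u_i\pm u_j$. Tsirelson's construction yields a
strategy with $m$ EPR pairs and
\begin{align}
\eps_{ij}=1-\frac{\sqrt{1+x_{ij}}+\sqrt{1-x_{ij}}}2\le\frac{x_{ij}^2}8+x_{ij}^4\,.
\label{eq:FrameLoss}
\end{align}
The inequality holds because the middle expression is a power series in $x_{ij}^2$, with
first term $x_{ij}^2/8$ and with nonnegative coefficients of sum less than one.

The functions $h\mapsto\cos(2\pi ah/n)$, $1\le a\le N$, are orthogonal on
${\mathbb Z}/n{\mathbb Z}$ and have mean square $1/2$. So $n^{-2}\sum_{i,j}x_{ij}^2=1/r$
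for every $T$, that is,
\begin{align}
\avg_{i<j}x_{ij}^2=\frac{n/r-1}{n-1}\,.
\end{align}
For $h\not\equiv0$ modulo $n$, the identity $\sum_{a=0}^{n-1}\cos(2\pi ah/n)=0$ implies
$|\sum_{a=1}^N\cos(2\pi ah/n)|\le1$. Hence $|\E x_{ij}|\le1/m$ for $i\ne j$. Hoeffding's
inequality for sampling without replacement \cite{Hoe63} gives
${\mathbb P}(|x_{ij}-\E x_{ij}|\ge t)\le2e^{-mt^2/2}$. It follows that
$\E x_{ij}^4\le C_1/r^2$. Choose $T$ with $\avg_{i<j}x_{ij}^4\le C_1/r^2$, and average
Eq.~(\ref{eq:FrameLoss}).

\section{Proof of Lemma \ref{lemma:Flatten} (flattening)}\label{app:Flatten}

In this proof, $G,B$ stand for $G^\pm_{ij},B^\pm_{ij}$, and averages are over $i<j$ and the
sign. Positivity of the form gives $2(G,B)_\xi\le(G,G)_\xi+(B,B)_\xi$. Also $B^2=I$ and
$\avg G^2=I$. By Eqs.~(\ref{eq:Form}) and (\ref{eq:Loss}),
\begin{align}
\avg\big(\|[G,\xi]\|_2^2+\|[B,\xi]\|_2^2\big)\le4\eps\,.\label{eq:Commutators}
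\end{align}
By the parallelogram law, $\avg\|[G,\xi]\|_2^2=\avg_i\|[A_i,\xi]\|_2^2$. This proves $(a)$.

For $(b)$, let $\chi(u)=\sqrt{2/w}\,\cos(\pi u/w)$ for $|u|\le w/2$, and $\chi(u)=0$
otherwise. Then $\int\chi^2=1$ and $\int(\chi')^2=\pi^2/w^2$. Define
\begin{align}
\xi^{(u)}\equiv\xi\,\chi(\ln\xi-u)\,,\qquad p(u)\equiv\|\xi^{(u)}\|_2^2\,.
\end{align}
The function $p$ is a probability density on $\reals$. Draw $u$ from $p$, and play the
original observables on the state with Schmidt matrix $\xi^{(u)}/\sqrt{p(u)}$.

The Schmidt rank $D'=D'(u)$ is the number of indices $x$ with $|\ln\xi_x-u|<w/2$. If $x$ is
one of them, each of the others has $\xi_y^2\ge e^{-2w}\xi_x^2$. So
$D'\le e^{2w}\xi_x^{-2}$, and
\begin{align}
\E\log_2D'=\sum_x\xi_x^2\int\chi(\ln\xi_x-u)^2\log_2D'(u)\,\de u\le H(\xi^2)+3w\,.
\end{align}

Next let $s_{xy}=\ln(\xi_x/\xi_y)$ and $q(s)=\int\chi(u)\chi(u+s)\,\de u$. We have
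\begin{align}
0\le1-q(s)=\frac12\int\big(\chi(u+s)-\chi(u)\big)^2\de u\le\frac{\pi^2s^2}{2w^2}\,.
\end{align}
Moreover $\xi_x\xi_ys_{xy}^2\le(\xi_x-\xi_y)^2$, since $|s|\le2|\sinh(s/2)|$. By
Cauchy--Schwarz,
\begin{align}
\Big|(G,B)_\xi-\int(G,B)_{\xi^{(u)}}\,\de u\Big|
&=\Big|\sum_{x,y}\xi_x\xi_y\big(1-q(s_{xy})\big)G_{xy}B_{yx}\Big|
\le\frac{\pi^2}{2w^2}\,\|[G,\xi]\|_2\,\|[B,\xi]\|_2\,.
\end{align}
By Eq.~(\ref{eq:Commutators}), the right-hand side has average at most $\pi^2\eps/w^2$. The
claim follows, since $\E\,\eps'=1-\avg\int(G,B)_{\xi^{(u)}}\,\de u$.

\section{Proofs of Lemmas \ref{lemma:Production} and \ref{lemma:Dimension} (interpolation)}
\label{app:Interpolate}

\subsection{Proof of Lemma \ref{lemma:Production}}

For $t>0$, the state $\sigma_t$ is a combination, with positive weights, of the states
$V\sigma_0V^*$ over all words $V$ in the $U_i$. Its support is therefore independent of $t$
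and invariant under each $U_i$. In particular, $H(\sigma_t)$ is continuous on $[0,\infty)$
and smooth on $(0,\infty)$.

Work in an eigenbasis of $\sigma_t$, and let $a,b$ range over the eigenvectors with positive
eigenvalues $\lambda_a,\lambda_b$. Define
\begin{align}
p_{iab}\equiv\frac1n\,|(U_i)_{ab}|^2\,\frac{\lambda_a+\lambda_b}2\,,\qquad
c_{ab}\equiv\frac{\lambda_a-\lambda_b}{\lambda_a+\lambda_b}\,.
\end{align}
Each matrix $(|(U_i)_{ab}|^2)_{a,b}$ is symmetric and stochastic. Hence $p$ is a probability
distribution, and
\begin{align}
\frac{\de}{\de t}H(\sigma_t)
=\avg_i\sum_{a,b}|(U_i)_{ab}|^2(\lambda_a-\lambda_b)\log_2\lambda_a
=\sum_{i,a,b}p_{iab}\,\varphi(c_{ab})\,.\label{eq:Derivative}
\end{align}
Since $U_i$ preserves the support and its orthogonal complement,
$\Tr(\sigma_t[Z_i,U_i])=\sum_{a,b}(\lambda_a-\lambda_b)(Z_i)_{ab}(U_i)_{ba}$. By
Cauchy--Schwarz and the assumptions,
\begin{align}
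c^2\le\Big(\sum_{i,a,b}p_{iab}\,c_{ab}^2\Big)
\Big(\avg_i\sum_{a,b}\frac{\lambda_a+\lambda_b}2\,|(Z_i)_{ab}|^2\Big)
\le\sum_{i,a,b}p_{iab}\,c_{ab}^2\,.
\end{align}
Finally, $\varphi(c)=(2/\ln2)\sum_{j\ge1}c^{2j}/(2j-1)$ is a convex increasing function of
$c^2$. Jensen's inequality in Eq.~(\ref{eq:Derivative}) completes the proof.

\subsection{Proof of Lemma \ref{lemma:Dimension}}

\emph{The path.} We use Lemma \ref{lemma:Production} on the Hilbert space
$\complex^2\otimes\cM_D$. Let $e_0,e_1$ be the standard basis of $\complex^2$, let $\sX$
exchange these vectors, and let $\sZ={\rm diag}(1,-1)$. Set
\begin{align}
U_i=\sX\otimes L_{A_i}\,,
\end{align}
and let $\sigma_0$ be the projector onto $e_0\otimes\xi$. Since the space has dimension
$2D^2$,
\begin{align}
\int_0^\infty\frac{\de}{\de t}H(\sigma_t)\,\de t\le1+2\log_2D\,.\label{eq:Budget}
\end{align}
Let $N_t$ be a Poisson variable of mean $t$, and let $V_t$ be a product of $N_t$ independent
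uniform choices among $A_1,\dots,A_n$. Then $\sigma_t$ is the expected projector onto
$\sX^{N_t}e_0\otimes V_t\xi$.

The map $\Phi(F)\equiv\avg_jA_jFA_j$ is a self-adjoint contraction of $\cM_D$. So
$P_t\equiv e^{-t(I+\Phi)}$ is also a self-adjoint contraction, and
\begin{align}
P_tF=\E\big[(-1)^{N_t}V_tFV_t^*\big]\,.
\end{align}
The matrices $F_i\equiv A_i\xi$ have norm one, and
$\<F_i,(I+\Phi)F_i\>=\avg_j\theta_{ij}$. By the spectral theorem and Jensen's inequality,
\begin{align}
\avg_i\,\<F_i,P_tF_i\>\ge e^{-2t/k}\,.\label{eq:Decay}
\end{align}

\medskip
\noindent\emph{The tests.} Let $Y_i$ be Hermitian matrices with $\|\xi Y_i\|_{op}\le1$, to be
chosen below. Define
\begin{align}
Z_i=\sZ\sX\otimes L_\xi R_{Y_i}\,.
\end{align}
The first factor is unitary and the second is self-adjoint. Thus $Z_i^*Z_i=Z_iZ_i^*$, and
\begin{align}
\Tr(\sigma_tZ_i^*Z_i)=\E\,\|\xi V_t\,\xi Y_i\|_2^2\le1\,.
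\end{align}
From $\sX\sZ\sX=-\sZ$ we get $[Z_i,U_i]=2\,\sZ\otimes L_{\bar F_i}R_{Y_i}$, where
$\bar F_i\equiv(A_i\xi+\xi A_i)/2$. Therefore
\begin{align}
\tfrac12\Tr\big(\sigma_t[Z_i,U_i]\big)
=\E\big[(-1)^{N_t}\,\Tr(\xi V_t^*\bar F_iV_t\,\xi Y_i)\big]
=\<\bar F_i,P_t(\xi Y_i\xi)\>\,.\label{eq:Signal}
\end{align}

\medskip
\noindent\emph{Part $(a)$.} Take $Y_i=\sqrt D\,A_i$, so that $\bar F_i=\xi Y_i\xi=F_i$. By
Eqs.~(\ref{eq:Decay}) and (\ref{eq:Signal}), Lemma \ref{lemma:Production} applies with
$c=e^{-2t/k}$. Equations (\ref{eq:Integral}) and (\ref{eq:Budget}) give $k\le1+2\log_2D$.

\medskip
\noindent\emph{Part $(b)$.} Work in a basis where $\xi$ is diagonal. Let
$s_{xy}=\ln(\xi_x/\xi_y)$ and $\delta=\eps^{1/6}\le1$, and define the Hermitian matrices
\begin{align}
(Y_i)_{xy}=\frac{(A_i)_{xy}}{\sqrt{\xi_x\xi_y}}\,
\exp\Big(-\frac{s_{xy}^2}{2\delta^2}-\frac{\delta^2}8\Big)\,.
\end{align}
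Completing the square,
\begin{align}
(\xi Y_i)_{xy}=(A_i)_{xy}\,K(s_{xy})\,,\qquad
K(s)\equiv\exp\Big(-\frac{(s-\delta^2/2)^2}{2\delta^2}\Big)\,.
\end{align}
If $z$ is a centered Gaussian variable of variance $\delta^{-2}$ and ${\rm i}=\sqrt{-1}$, this
says that $\xi Y_i=\E[e^{-{\rm i}z\delta^2/2}\,\xi^{{\rm i}z}A_i\xi^{-{\rm i}z}]$. This is an
average of unitaries, so $\|\xi Y_i\|_{op}\le1$ as required.

We have
\begin{align}
0\le1-K(s)\le\min\Big(1,\frac{s^2}{\delta^2}+\frac{\delta^2}4\Big)
\le\frac{\delta^2}4+\frac{\min(1,|s|)}\delta\,.
\end{align}
Also $\xi_y\min(1,|s_{xy}|)\le2|\xi_x-\xi_y|$, since $\min(1,|s|)\le2|e^s-1|$. The entries of
$F_i-\xi Y_i\xi$ are $(A_i)_{xy}\,\xi_y(1-K(s_{xy}))$. Hence
\begin{align}
\|F_i-\xi Y_i\xi\|_2\le\frac{\delta^2}4+\frac2\delta\,\|[A_i,\xi]\|_2\,.
\end{align}
Further, $\|F_i-\bar F_i\|_2=\frac12\|[A_i,\xi]\|_2$ and $\|\bar F_i\|_2\le1$. By assumption,
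$\avg_i\|[A_i,\xi]\|_2\le2\sqrt\eps$. As $P_t$ is a contraction, Eq.~(\ref{eq:Decay}) gives
\begin{align}
\avg_i\big|\<\bar F_i,P_t(\xi Y_i\xi)\>\big|
\ge e^{-2t/k}-\frac{\delta^2}4-\frac{4\sqrt\eps}\delta-\sqrt\eps
\ge e^{-2t/k}-\eta\,,\qquad\eta\equiv6\eps^{1/3}\,.
\end{align}
We may assume $\eta<1$, since otherwise the claim is trivial for large $C$. Apply Lemma
\ref{lemma:Production} with $c=(e^{-2t/k}-\eta)_+$, and change variables in
Eq.~(\ref{eq:Budget}):
\begin{align}
1+2\log_2D\ge\frac k2\int_0^{1-\eta}\frac{c\,\ell(c)}{c+\eta}\,\de c
\ge\frac k2\Big(2-\int_{1-\eta}^1\ell(c)\,\de c-\eta\int_0^1\frac{\ell(c)}c\,\de c\Big)\,.
\end{align}
The two subtracted terms are at most $C\eta\ln(2/\eta)\le C'\eps^{1/4}$, which proves $(b)$.

\section{Proof of Lemma \ref{lemma:Pair} (two observables)}\label{app:Pair}

\subsection{A scalar inequality}

\begin{lemma}\label{lemma:Scalar}
For $a,a'\in[-\pi/4,\pi/4]$, define
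\begin{align}
f(a,a')\equiv1-\cos(a-a')\cos(2a+2a')\,,\qquad h(a)\equiv\min\{8(1-\cos a),\,6/5\}\,.
\end{align}
Then $f(a,a')\le h(a)+h(a')$.
\end{lemma}
\begin{proof}
Let $h_0(a)=8(1-\cos a)$. Since $f$ is symmetric and $f\le2\le12/5$, it suffices to prove
that $f(a,a')\le h_0(a)+h_0(a')$ and $f(a,a')\le6/5+h_0(a')$. We use the identity
\begin{align}
f(a,a')=\tfrac12\big(1-\cos(3a+a')\big)+\tfrac12\big(1-\cos(a+3a')\big)\,.\label{eq:Fsum}
\end{align}
We have $1-\cos4t\le16(1-\cos t)$ for all $t$, and $h_0$ is convex on $[-\pi/4,\pi/4]$. So
\begin{align}
f(a,a')\le h_0\Big(\frac{3a+a'}4\Big)+h_0\Big(\frac{a+3a'}4\Big)\le h_0(a)+h_0(a')\,.
\end{align}
For the second bound, put $t=|a'|$ and $y=\sin t$. Since $1-\cos$ is even and increasing on
$[0,\pi]$, Eq.~(\ref{eq:Fsum}) gives
\begin{align}
f(a,a')\le f(\pi/4,t)=1+\cos(\pi/4-t)\sin2t\le1+\sqrt2\,(y+y^2)\le\tfrac65+4y^2\,.
\end{align}
The last step uses $\sqrt2\,y-(4-\sqrt2)y^2\le1/(8-2\sqrt2)<1/5$. Finally,
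$4y^2\le h_0(t)$.
\end{proof}

\subsection{Proof of Lemma \ref{lemma:Pair}}

Write $A=A_i$, $A'=A_j$, $B_\pm=B^\pm_{ij}$ and $\bar\theta=(\theta_{ij}+\theta_{ji})/2$. We
drop the subscript $\xi$ from the form.

\medskip
\noindent\emph{The angle operator.} The Hermitian contraction $J=(AA'+A'A)/2$ commutes with
$A$ and $A'$. Write $J=\sin2\Lambda$, where the spectrum of $\Lambda$ lies in
$[-\pi/4,\pi/4]$. The matrices $Q_\pm=(A\pm A')/2$ satisfy $Q_\pm^2=(I\pm J)/2$. Thus
\begin{align}
Q_\pm=c_\pm(\Lambda)\,S_\pm\,,\qquad
c_\pm(a)\equiv\sqrt{\frac{1\pm\sin2a}2}=\cos(\pi/4\mp a)\,,
\end{align}
where $S_\pm$ is the sign of $Q_\pm$, defined as $+1$ on its kernel. Each $S_\pm$ is a
reflection that commutes with $\Lambda$.

Let $\Pi_a$ be the spectral projectors of $\Lambda$. Draw a pair of eigenvalues $(a,a')$ with
probability $\|\Pi_a\xi\Pi_{a'}\|_2^2$. This law is symmetric, with marginal
$\|\Pi_a\xi\|_2^2$. Define random variables $x_\pm$ and $y_\pm$ by
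\begin{align}
x_\pm=\frac{\<\Pi_a\xi\Pi_{a'},\,S_\pm\Pi_a\xi\Pi_{a'}S_\pm\>}{\|\Pi_a\xi\Pi_{a'}\|_2^2}\,,
\qquad
y_\pm=\frac{\<\Pi_a\xi,\,S_\pm\Pi_a\xi B_\pm\>}{\|\Pi_a\xi\|_2^2}\,.
\end{align}
They take values in $[-1,1]$. For real functions $u,v$, we have
\begin{align}
\big(u(\Lambda)S_\pm,v(\Lambda)S_\pm\big)=\E[u(a)v(a')x_\pm]\,,\qquad
\big(u(\Lambda)S_\pm,B_\pm\big)=\E[u(a)y_\pm]\,.\label{eq:Classical}
\end{align}
Abbreviate $c_\pm=c_\pm(a)$ and $c'_\pm=c_\pm(a')$. By Eq.~(\ref{eq:Loss}),
\begin{align}
\eps_{ij}=\E\Big[1-\frac{c_+y_++c_-y_-}{\sqrt2}\Big]\,.\label{eq:EpsClassical}
\end{align}

\medskip
\noindent\emph{A formula for $\bar\theta$.} We have $AA'A=2JA-A'$ and $A'AA'=2JA'-A$. Therefore
\begin{align}
\bar\theta&=1-\tfrac12(A,A)-\tfrac12(A',A')+(JA,A')+(JA',A)\nonumber\\
&=1-(Q_+,Q_+)-(Q_-,Q_-)+2(JQ_+,Q_+)-2(JQ_-,Q_-)\,.
\end{align}
Write $2(JQ_\pm,Q_\pm)=(JQ_\pm,Q_\pm)+(Q_\pm,JQ_\pm)$, and apply Eq.~(\ref{eq:Classical}). This
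gives
\begin{align}
\bar\theta=\E[1-w_+x_+-w_-x_-]\,,\qquad
w_\pm\equiv c_\pm c'_\pm\big(1\mp(\sin2a+\sin2a')\big)\,.
\end{align}
The weights have two properties. First, since $\pm\sin2a=2c_\pm^2-1$,
\begin{align}
w_\pm=c_\pm c'_\pm\big(3-2c_\pm^2-2(c'_\pm)^2\big)\le c_\pm c'_\pm(3-4c_\pm c'_\pm)\le\frac9{16}\,.
\end{align}
Second, $1-w_+-w_-=f(a,a')$. This follows from the identities
\begin{gather*}
c_+c'_++c_-c'_-=\cos(a-a')\,,\qquad c_+c'_+-c_-c'_-=\sin(a+a')\,,\\
\sin2a+\sin2a'=2\sin(a+a')\cos(a-a')\,.
\end{gather*}
By Lemma \ref{lemma:Scalar} and the symmetry of the law of $(a,a')$, we conclude that
\begin{align}
\bar\theta\le\E\Big[2h(a)+\frac9{16}(2-x_+-x_-)\Big]\,.
\end{align}

\medskip
\noindent\emph{Comparison with the loss.} Positivity of the form gives
$(S_\pm,S_\pm)\ge2(S_\pm,B_\pm)-(B_\pm,B_\pm)\ge2(S_\pm,B_\pm)-1$. In other words,
$\E(1-x_\pm)\le2\,\E(1-y_\pm)$. In view of Eq.~(\ref{eq:EpsClassical}), it remains to check that
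\begin{align}
2h(a)+\frac98(2-y_+-y_-)\le16\Big(1-\frac{c_+y_++c_-y_-}{\sqrt2}\Big)
\end{align}
for all $|a|\le\pi/4$ and $y_\pm\in[-1,1]$. Both sides are affine in $(y_+,y_-)$, so we only need
the corners of the square.
\begin{itemize}
\item If $y_+=y_-=1$, the right-hand side is $16(1-\cos a)\ge2h(a)$.
\item If $y_+=-y_-$, the left-hand side is at most $12/5+9/4=4.65$. The right-hand side is at
least $16(1-1/\sqrt2)>4.68$.
\item If $y_+=y_-=-1$, the left-hand side is at most $6.9$, and the right-hand side is at least
$16$.
\end{itemize}
This proves the lemma.

\section{Proof of Theorem \ref{thm:Qubits} (overlapping qubits)}\label{app:Qubits}

List the reflections as $A_1,\dots,A_{2n}$, and let $A_i'$ be the other member of the qubit
containing $A_i$. We use Lemma \ref{lemma:Production} on $\cM_D$, with $\sigma_0$ the projector
onto $I/\sqrt D$, and
\begin{align}
U_i=L_{A_i}\,,\qquad Z_i=L_{A_i'A_i}R_{A_i'}\,.
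\end{align}
Each $Z_i$ is unitary, and $[Z_i,U_i]=2L_{A_i'}R_{A_i'}$. Define $\Phi$ and $V_t$ as in Appendix
\ref{app:Interpolate}, from all $2n$ reflections. Then
\begin{align}
\tfrac12\Tr\big(\sigma_t[Z_i,U_i]\big)=\frac1D\,\E\,\Tr(V_t^*A_i'V_tA_i')
=\frac1D\,\<A_i',e^{-t(I-\Phi)}A_i'\>\,.
\end{align}
By Jensen's inequality, the average over $i$ is at least $e^{-\theta t}$, where
\begin{align}
\theta=\avg_i\frac1D\<A_i',(I-\Phi)A_i'\>=\avg_{i,j}\frac{\|[A_i',A_j]\|_2^2}{2D}
\le\frac{2+(n-1)\delta^2}{2n}\,.
\end{align}
The entropy of $\sigma_t$ is at most $2\log_2D$. Hence $2\log_2D\ge2/\theta$ by Lemma
\ref{lemma:Production} and Eq.~(\ref{eq:Integral}).

\section{Proof of Theorem \ref{thm:Rank} (the constant in the rank reduction)}\label{app:Rank}

One direction is Eq.~(\ref{eq:Gro}). For the other, fix $\eta\in(0,1)$. On $L^2$ of the standard
Gaussian measure on $\reals^N$, let $P$ be the orthogonal projector onto linear functions, and set
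$T=P-(1-\eta)(I-P)$. These operators act coordinatewise on vector-valued functions.

For $f(x)=x/|x|$, we have $\|Pf\|^2=\alpha_N$, so $\<f,Tf\>\to1$ as $N\to\infty$. We will show
that all measurable $f,g$ with values in the unit sphere of $\reals^r$ satisfy
\begin{align}
\<f,Tg\>\le1-\frac{2-\eta-o(1)}{2r}\,,\label{eq:RankClaim}
\end{align}
where $o(1)\to0$ as $r\to\infty$, uniformly in $N$, $f$, $g$. This suffices. Indeed, take a finite
partition $(\Omega_s)$ of $\reals^N$, and let $M_{st}=\<1_{\Omega_s},T1_{\Omega_t}\>$. (The
normalization of $M$ does not affect the ratio.) Then $\OPT_r(M)$ obeys the bound
(\ref{eq:RankClaim}). On the other hand, $\SDP(M)$ is arbitrarily close to one if $N$ is large
and the partition is fine. It only remains to let $\eta\to0$.

Put $u=(f+g)/2$ and $v=(f-g)/2$, so that $|u|^2+|v|^2=1$ pointwise. Then
\begin{align}
\<f,Tg\>=\<u,Tu\>-\<v,Tv\>\le\|u\|^2-(2-\eta)\|u-Pu\|^2+(1-\eta)\|v\|^2\,.
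\end{align}
With $\rho=|u|\le1$ and $R=|Pu|$, this gives
\begin{align}
1-\<f,Tg\>\ge\E\big[\eta(1-\rho)+(2-\eta)(R-\rho)^2\big]
\ge(2-\eta)\,\E\min\{(R-1)^2,\eta^2/16\}\,.\label{eq:Radial}
\end{align}
The second inequality holds pointwise. Let $R_0=1-\eta/4$. If $R\ge R_0$, use
$(R-\rho)^2\ge(R-1)^2-\eta(1-\rho)/2$. If $R<R_0\le\rho$, replacing $R$ by $R_0$ reduces to that
case. If $\rho<R_0$, the first term is already at least $\eta^2/4$.

Now $Pu$ is a centered Gaussian vector in $\reals^r$, whose covariance $\Sigma$ has trace at most
one. Consider any sequence of such vectors with $r\to\infty$. We may assume that the last
expectation in Eq.~(\ref{eq:Radial}) is at most $1/r$. Then $\Delta\equiv R^2-1$ tends to zero in
probability. Since $\E\Delta^4$ is bounded, $\tau^2\equiv\E\Delta^2\to0$ and $\Tr\,\Sigma\to1$. Hence
\begin{align}
\tau^2\ge{\rm Var}(R^2)=2\,\Tr(\Sigma^2)\ge\frac{2(\Tr\,\Sigma)^2}r=\frac{2-o(1)}r\,.
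\end{align}
A polynomial of degree two in Gaussian variables satisfies $\E\Delta^4\le81(\E\Delta^2)^2$
\cite[Theorem 5.10]{Jan97}. So the event $|\Delta|>\sqrt\tau$ contributes at most $81\tau^3$ to
$\E\Delta^2$. Outside this event, the minimum in Eq.~(\ref{eq:Radial}) equals
$(1+o(1))\Delta^2/4$. Its expectation is therefore at least
$(1-o(1))\tau^2/4\ge(1-o(1))/(2r)$, which proves Eq.~(\ref{eq:RankClaim}).

\end{document}
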